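\documentclass{amsart}
\usepackage{amssymb,amsthm}

\def\cA{\mathcal A}
\def\cH{\mathcal H}
\def\R{\mathbb R}
\def\C{\mathbb C}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Si}{Si}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem*{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmprime}{Theorem 1$'$}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}

\title[Many-fingered time evolution is not unitary]{Many-fingered time evolution is not unitary above two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that no non-trivial quantum field theory on a Minkowski space of dimension at least three evolves unitarily between arbitrary Cauchy surfaces. This was known for free fields. Our proof uses only locality, translation covariance, and positivity of the energy in the vacuum representation. For Poincar\'e covariant theories with a non-classical scaling limit, we show moreover that two slices related by a unitary evolution have conformal induced metrics.
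\end{abstract}

\maketitle

\section{Introduction}

This paper shows that, in three or more spacetime dimensions, no non-trivial Haag--Kastler net can be evolved unitarily between arbitrary Cauchy surfaces. The idea of such a `many-fingered time' evolution goes back to Tomonaga \cite{Tomonaga} and Schwinger \cite{Schwinger48}. Its construction is Dirac's problem of quantization on curved surfaces \cite{Dirac64}, also known as the problem of functional evolution \cite{Kuchar92}.

Let $X:\R^n\to\R^{1+n}$ be a spacelike embedding. For $U\subset\R^n$, let $\cA_X(U)$ be the von Neumann algebra of observables in the domain of dependence of $X(U)$. Whatever the fields and their interaction, a unitary $W$ that turns the Cauchy data on $X$ into the Cauchy data on a second embedding $Y$ must satisfy
\[
W\cA_X(U)W^*=\cA_Y(U)\quad\text{for all }U.\qquad(\text{functional evolution})
\]
For $n=1$, such unitaries exist for the massless scalar field \cite{Kuchar89,TV1}. For $n\ge2$, Helfer \cite{Helfer} and Torre--Varadarajan \cite{TV2} found that the evolution of the free scalar field is in general not unitary. Their proofs apply the Hilbert--Schmidt criterion for Bogoliubov transformations, which is available only for linear fields. To our knowledge, the interacting case has remained open (see \cite{Anastopoulos} for a recent account). In Theorem~\ref{thm: main}, we settle it for all nets in a vacuum representation $\cH$:
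\[
n\ge 2,\ \ W\text{ exists for all }X,Y\quad\Rightarrow\quad\dim\cH=1.\qquad(\text{no-go})
\]
We assume nothing about fields, a stress tensor, the split property, or short distance behaviour. The unitaries need not be continuous in $X$ and $Y$, and need not obey a composition law.

For Poincar\'e covariant theories whose vacuum correlations survive at short distances, Theorem~\ref{thm: rigidity} gives an obstruction for each single pair of embeddings. Writing $\eta$ for the Minkowski metric, we have
\[
n\ge 2,\ \ W\text{ exists}\quad\Rightarrow\quad X^*\eta\text{ and }Y^*\eta\text{ are conformal}.\qquad(\text{rigidity})
\]
It follows that evolution along the normals of a foliation can be unitary only if the leaves are hyperplanes or hyperboloids (Theorem~\ref{thm: forms}).

There are two related results on spatial diffeomorphisms. These act unitarily in suitable Fock representations in every dimension \cite{Thiemann}, so any obstruction has to involve the dynamics. On the other hand, Janssens--Niestijl \cite{JN} prove that, in dimension at least two, they act trivially in every smooth projective representation of positive energy. There, the energy generates a flow on space and normalizes the diffeomorphism group. The Hamiltonian of a relativistic theory is not of that kind.

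\section{Functional evolution}

Throughout, $n\ge2$, and $\R^{1+n}$ carries the metric $\eta=-dt^2+|dx|^2$.

\begin{defn}
A net consists of von Neumann algebras $\cA(O)$ on a separable Hilbert space $\cH$, indexed by the bounded open sets $O\subset\R^{1+n}$, a continuous unitary representation $T(t,x)=e^{i(tH-x\cdot P)}$ of $\R^{1+n}$, and a unit vector $\Omega$, such that:
\begin{enumerate}
\item[(i)] $\cA(O)$ is generated by the algebras $\cA(O_1)$ with $\overline{O_1}\subset O$.
\item[(ii)] The algebras of spacelike separated sets commute.
\item[(iii)] $T(z)\cA(O)T(z)^*=\cA(O+z)$.
\item[(iv)] $H\ge|P|$ and $\ker H=\C\Omega$.
\item[(v)] $\Omega$ is cyclic for $\bigcup_O\cA(O)$.
\end{enumerate}
The net is trivial if $\cH=\C\Omega$.
\end{defn}

Condition (i) is isotony together with a normalization, which can always be achieved by passing to the inner regularization. We write $\omega$ for the state defined by $\Omega$, and set $\tau_z=\mathrm{Ad}\,T(z)$ and $\Cov(a,b)=\omega(ab)-\omega(a)\omega(b)$.

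A \emph{slice} is a smooth spacelike embedding $X:\R^n\to\R^{1+n}$ whose image is the graph $t=\theta(x)$ of a function on all of $\R^n$. For $U\subset\R^n$ bounded and open, we set
\[
\cA_X(U):=\cA\big(D(X(U))\big),
\]
where $D$ denotes the interior of the domain of dependence. For the flat slice $\iota(x)=(0,x)$, we abbreviate $\cA_\iota(U)$ by $\cA[U]$. A \emph{cell} is a bounded open subset of $\R^n$ homeomorphic to $\R^n$. A \emph{box} is a product of $n$ bounded open intervals.

\begin{defn}
The evolution from a slice $X$ to a slice $Y$ is implementable if, for every cell $V$, there is a $*$-isomorphism $\alpha:\cA_X(V)\to\cA_Y(V)$ such that
\[
\alpha(\cA_X(U))=\cA_Y(U)\quad\text{for every cell }U\subset V.
\]
A diffeomorphism $\varphi$ of $\R^n$ is implementable if the evolution from $\iota$ to $\iota\circ\varphi$ is.
\end{defn}

The implementable diffeomorphisms form a group. A unitary $W$ as in the introduction makes the evolution implementable. So does such a unitary between any two representations that are faithful and normal on the local algebras.

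A \emph{normal deformation} is a smooth family of slices $(X_s)_{s\in[0,1]}$ whose velocity $\partial_sX_s$ is orthogonal to $X_s(\R^n)$. It is \emph{compactly supported} if $X_s(x)$ is independent of $s$ for $x$ outside a compact set. The next theorem says that functional evolution fails both for tangential and for normal deformations:

\begin{thm}\label{thm: main}
Let $\cA$ be a non-trivial net. Then there is a compactly supported diffeomorphism $\varphi$ of $\R^n$ which is not implementable. It can be chosen so that $\iota$ and $\iota\circ\varphi$ are joined by a compactly supported normal deformation.
\end{thm}

\begin{remark*}
As in \cite{TV2}, the evolution in question is the full evolution of the Cauchy data, which is what a Schr\"odinger picture requires. It is not the evolution relative to a free theory used in the interaction picture. The constructions of \cite{Varadarajan,AA} recover a form of unitarity for free fields by letting the representation of the Cauchy data vary with the slice, through inequivalent representations. They do not conflict with Theorem~\ref{thm: main}.
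\end{remark*}

Only very special diffeomorphisms are needed. Let $G$ be the group of compactly supported smooth diffeomorphisms of $\R$. A \emph{coordinate map} is a diffeomorphism of $\R^n$ that acts on one coordinate by an element of $G$ and fixes the others.

\begin{thmprime}
A net for which all coordinate maps are implementable is trivial.
\end{thmprime}

To treat a single pair of slices, we need two more hypotheses. A net is \emph{Poincar\'e covariant} if $T$ extends to a representation of the proper orthochronous Poincar\'e group that fixes $\Omega$ and acts covariantly on the algebras. Write $M_1$ for the set of self-adjoint elements of norm at most one in a von Neumann algebra $M$. For disjoint cells $U$ and $V$, let
\[
c(U,V):=\sup\big\{|\Cov(a,b)|:a\in\cA[U]_1,\ b\in\cA[V]_1\big\}.
\]
The net is \emph{correlated at short distances} if $\limsup_{\lambda\to0}c(\lambda U,\lambda V)>0$ for some pair of balls $U,V$ with disjoint closures.

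\begin{thm}\label{thm: rigidity}
Let $\cA$ be Poincar\'e covariant and correlated at short distances. If the evolution from $X$ to $Y$ is implementable, then $Y^*\eta=\rho\,X^*\eta$ for some positive function $\rho$.
\end{thm}

\begin{remark*}
A net is correlated at short distances as soon as one of its scaling limits, in the sense of Buchholz--Verch \cite{BV}, is non-classical. Otherwise, in every scaling limit, the function $z\mapsto\Cov(a,\tau_z(a))$ of a local self-adjoint $a$ would vanish on an open set of spacelike $z$. By the spectrum condition it would vanish identically, and the limit would be trivial. The hypothesis thus holds for free scalar fields \cite{BV2} and, by the same argument, for all non-trivial dilation covariant nets. We do not know whether it can be dropped from Theorem~\ref{thm: rigidity}.
\end{remark*}

\section{Proofs}

We start with some estimates that hold in every net. We then prove Theorem~$1'$ by showing that its hypothesis produces normal pure states on the local algebras, which is ruled out in the Appendix. Theorem~\ref{thm: main} follows by a geometric argument. Theorem~\ref{thm: rigidity} is proved last.

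The set $D(\iota(U))$ consists of those $(t,x)$ for which $U$ contains the closed ball of radius $|t|$ around $x$. Therefore $\cA[U]$ and $\cA[V]$ commute when $U\cap V=\emptyset$, and
\begin{equation}\label{eq: speed}
\tau_{(t,x)}(\cA[U])\subset\cA[V]\quad\text{if }\ U+x+\{y:|y|\le|t|\}\subset V.
\end{equation}
The vector $\Omega$ is separating for every $\cA(O)$, by the Reeh--Schlieder argument. Indeed, if $a\in\cA(O)$ kills $\Omega$ and $b$ is local, then $aT(z)b\Omega$ vanishes on an open set of spacelike $z$, hence for all $z$ by (iv). So $a=0$ by (v).

We write $\xi_a:=(a-\omega(a))\Omega$. The letter $C$ denotes constants that depend only on~$n$. The first two lemmas amount to a cluster theorem of the kind found in \cite{AHR,FredenhagenCluster,Buchholz}. We give proofs, because we need bounds that are uniform in the scale and involve only operator norms.

\begin{lem}\label{lem: gap}
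Let $a,b\in B(\cH)_1$, and assume that $\tau_{(t,0)}(a)$ commutes with $b$ for $|t|<L$. Then
\[
|\Cov(a,b)|\le C\,\|(1+LH)^{-1}\xi_a\|.
\]
\end{lem}

\begin{proof}
The function $F(t)=\langle b\Omega,e^{itH}\xi_a\rangle$ is the Fourier transform of a complex measure on $[0,\infty)$. Let $\nu$ be the real part of that measure. For $|t|<L$ the number $F(t)$ is real, so the odd part $\int\sin(tE)\,d\nu(E)$ of $\im F$ vanishes. Integrate against $dt/t$ over $[\varepsilon,L]$, and let $\varepsilon\to0$. As the sine integral $\Si(u)=\int_0^u\frac{\sin v}{v}\,dv$ is bounded, we get $\int\Si(LE)\,d\nu=0$. Hence
\[
\Cov(a,b)=F(0)=\re\big\langle b\Omega,\big(1-\tfrac2\pi\Si(LH)\big)\xi_a\big\rangle .
\]
To conclude, note that $|1-\frac2\pi\Si(u)|\le C(1+u)^{-1}$ for $u\ge0$.
\end{proof}

For $a\in\cA[U]_1$, let $\mu_a$ be the joint spectral measure of $(H,P)$ in the vector $\xi_a$. It has mass at most one, and is concentrated on $\{(E,p):E\ge|p|,\ E>0\}$. By \eqref{eq: speed} and locality,
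\begin{equation}\label{eq: sine}
\int\sin(tE-x\cdot p)\,d\mu_a=0\quad\text{if }\ \mathrm{dist}(U+x,U)>|t|.
\end{equation}

\begin{lem}\label{lem: infrared}
Let $a\in\cA[U]_1$, with $\diam U\le\lambda$. Then, for every $L>0$,
\[
\mu_a\{E\le1/L\}\le C(\lambda/L)^{1/2}\qquad\text{and}\qquad\|(1+LH)^{-1}\xi_a\|\le C(\lambda/L)^{1/4}.
\]
\end{lem}

\begin{proof}
Let $e\in\R^n$ be a unit vector, and put $q=E-e\cdot p\ge0$. By continuity, \eqref{eq: sine} holds for $x=(t+\lambda)e$ and $t\ge0$, so that $\int\sin(tq-\lambda e\cdot p)\,d\mu_a=0$. Integrating against $R^{-1}e^{-t/R}dt$, with $R>0$, gives
\[
\int\im\frac{e^{-i\lambda e\cdot p}}{1-iRq}\,d\mu_a=0 .
\]
Since $|e^{-i\lambda e\cdot p}-1|\le\min(2,\lambda E)\le(2\lambda E)^{1/2}$, it follows that
\begin{equation}\label{eq: laplace}
\int\frac{Rq}{1+R^2q^2}\,d\mu_a\le\int\frac{(2\lambda E)^{1/2}}{(1+R^2q^2)^{1/2}}\,d\mu_a .
\end{equation}

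We average \eqref{eq: laplace} over $e$ in the unit circle of a fixed plane, which exists because $n\ge2$. For a given $(E,p)$, parametrize the circle by $\vartheta\in[-\pi,\pi]$ so that $e\cdot p=r\cos\vartheta$, with $0\le r\le E$. Then $q\ge E\vartheta^2/\pi^2$, so the average of $(1+R^2q^2)^{-1/2}$ is at most $C(RE)^{-1/2}$. The right hand side thus averages to at most $C(\lambda/R)^{1/2}$. If $1\le RE\le2$, then $1\le Rq\le4$ on half of the circle, so the integrand on the left averages to at least $2/17$. Therefore
\[
\mu_a\{1\le RE\le2\}\le C(\lambda/R)^{1/2}.
\]
Summing over $R=2^kL$, $k\ge1$, proves the first inequality. The second follows from
\[
\int(1+LE)^{-2}d\mu_a\le\mu_a\{E\le1/L\}+\sum_{k\ge0}4^{-k}\mu_a\{E\le2^{k+1}/L\}.\qedhere
\]
\end{proof}

Together, the two lemmas show that
\begin{equation}\label{eq: cluster}
|\Cov(a,b)|\le C(\diam U/L)^{1/4}
\end{equation}
whenever $a\in\cA[U]_1$, and $b\in B(\cH)_1$ commutes with $\tau_{(t,0)}(a)$ for $|t|<L$.

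Operators in thin regions create vectors of high energy:

\begin{lem}\label{lem: thin}
For every $\delta>0$ there is an $\varepsilon>0$ with the following property. If $\diam U\le\lambda$ and $U$ lies between two parallel hyperplanes at distance $\varepsilon\lambda$, then $\|(1+\lambda H)^{-1}\xi_a\|\le\delta$ for all $a\in\cA[U]_1$.
\end{lem}

\begin{proof}
Assume the contrary, and take counterexamples with $\varepsilon=1/k$. Rotate and rescale their spectral measures. This gives measures $\mu_k$ of mass at most one on the cone $E\ge|p|$, such that $\int(1+E)^{-2}d\mu_k>\delta^2$ and
\[
\int\sin(tE-x\cdot p)\,d\mu_k=0\quad\text{for }|x_n|>|t|+1/k.
\]
A subsequence converges to a finite measure $\mu$, in the weak topology defined by the continuous functions on the cone that vanish at infinity. As $(1+E)^{-2}$ is such a function, $\mu\ne0$. By Lemma~\ref{lem: infrared}, we have $\mu\{E<u\}\le Cu^{1/2}$ for all $u>0$, so $\mu$ has no atom at the origin.

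The Fourier transforms converge as distributions. The continuous function $\int\sin(tE-x\cdot p)\,d\mu$ therefore vanishes for $|x_n|\ge|t|$. In particular, $\int\sin(tq)\,d\mu=0$ for all $t$, where $q$ is either of the non-negative functions $E\pm p_n$. Integrating against $e^{-t}dt$ over $t\ge0$ gives $\int q(1+q^2)^{-1}d\mu=0$. Hence $E=0$ holds $\mu$-almost everywhere, a contradiction.
\end{proof}

For regions that shrink to a point, the next lemma is due to Roberts \cite{Roberts}, and rests on Wightman's theorem that no observable is localized at a point \cite{Wightman}.

\begin{lem}\label{lem: roberts}
Let $B_1\supset B_2\supset\ldots$ be boxes whose widths in one coordinate direction tend to zero, and let $\psi$ be a normal state on $\cA[B_1]$. Then $\|(\psi-\omega)|_{\cA[B_k]}\|\to0$.
\end{lem}

\begin{proof}
Otherwise, there are $a_k\in\cA[B_k]_1$ with $(\psi-\omega)(a_k)\ge\delta>0$. A weak limit point $a$ lies in every $\cA[B_k]$, and satisfies $\psi(a)\ne\omega(a)$. But $\xi_a=0$ by Lemma~\ref{lem: thin}. As $\Omega$ is separating, $a$ is a scalar, a contradiction.
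\end{proof}

Recall from \cite[Lem.\,2.10]{Haagerup} that, in the standard form of a von Neumann algebra, the normal states $\psi$ are represented by unit vectors $\zeta_\psi$ satisfying
\begin{equation}\label{eq: standard}
\langle\zeta_\psi,\zeta_{\psi'}\rangle\ge0,\qquad\|\zeta_\psi-\zeta_{\psi'}\|^2\le\|\psi-\psi'\|.
\end{equation}

Lemma~\ref{lem: roberts} provides no rate of convergence. The following lemma, which is the main step, obtains one by a good choice of location. It uses the law of large numbers, in the spirit of Kakutani's theorem on product measures \cite{Kakutani}.

\begin{lem}\label{lem: rate}
Assume that $x\mapsto x/2$ is implementable. Then there are constants $\lambda_0,C_0>0$ such that every box $V$ with $\diam V\le\lambda_0$ admits a $*$-isomorphism $\beta:\cA[V]\to\cA[V/2]$ satisfying
\[
\beta(\cA[U])=\cA[U/2]\ \text{ for all boxes }U\subset V,\qquad\|\omega\circ\beta-\omega\|\le C_0(\diam V)^{1/8}.
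\]
\end{lem}

\begin{proof}
Let $\alpha$ implement $x\mapsto x/2$ on $(-1,1)^n$, and let $\psi=\omega\circ\alpha$. By Lemma~\ref{lem: roberts}, there is a cube $Q=(-\lambda_0,\lambda_0)^n$ with $\|(\psi-\omega)|_{\cA[Q]}\|\le1$. In the standard form of $\cA[Q]$, we then have $\langle\zeta_\omega,\zeta_\psi\rangle\ge\frac12$. For self-adjoint $m\in\cA[Q]$,
\[
\big(\psi(m)-\omega(m)\big)\langle\zeta_\omega,\zeta_\psi\rangle=\big\langle(m-\omega(m))\zeta_\omega,\zeta_\psi\big\rangle-\big\langle\zeta_\omega,(m-\psi(m))\zeta_\psi\big\rangle,
\]
and so
\begin{equation}\label{eq: means}
|\psi(m)-\omega(m)|\le2\big(\|\xi_m\|+\|\xi_{\alpha(m)}\|\big).
\end{equation}

Let $\lambda=\diam V\le\lambda_0$ and $N=\lfloor\lambda_0/\lambda\rfloor$. Place cubes $Q_1,\ldots,Q_N$ of side $\lambda$ in a row inside $Q$, so that $\mathrm{dist}(Q_j,Q_k)\ge|j-k|\lambda$. Pick $a_j\in\cA[Q_j]_1$ with
\[
(\psi-\omega)(a_j)=\|(\psi-\omega)|_{\cA[Q_j]}\|,
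\]
and let $m=N^{-1}\sum a_j$. By \eqref{eq: cluster}, we have $|\Cov(a_j,a_k)|\le C|j-k|^{-1/4}$ for $j\ne k$. Thus $\|\xi_m\|^2\le CN^{-1/4}$. The same bound holds for $\alpha(m)$, because $\alpha(a_j)\in\cA[Q_j/2]_1$. By \eqref{eq: means}, there is therefore an index $j$ with
\[
\|(\psi-\omega)|_{\cA[Q_j]}\|\le CN^{-1/8}\le C(2\lambda/\lambda_0)^{1/8}.
\]
Choose $y$ with $V+y\subset Q_j$. Translations preserve $\omega$, so we may take $\beta=\tau_{(0,-y/2)}\circ\alpha\circ\tau_{(0,y)}$.
\end{proof}

We also need a measure of how far a state is from being pure. Given von Neumann algebras $N\subset M$ and a normal state $\psi$ on $M$, let
\[
\gamma_\psi(N,M):=\sup\big\{|\sigma(a)-\sigma(1)\psi(a)|:a\in N_1,\ \sigma\in M_*,\ 0\le\sigma\le\psi\big\}.
\]
If $\psi$ is given by a vector $\zeta$ in some normal representation, these functionals $\sigma$ are exactly the $\langle\zeta,\,\cdot\;b\zeta\rangle$ with $b\in M'$ and $0\le b\le1$. So $\gamma_\psi(N,M)$ is the supremum of the absolute covariances of such $a$ and $b$ in the vector $\zeta$. Using the standard form and \eqref{eq: standard}, we get
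\begin{equation}\label{eq: continuity}
|\gamma_\psi(N,M)-\gamma_{\psi'}(N,M)|\le6\|\psi-\psi'\|^{1/2}.
\end{equation}
For boxes $U\subset V$, let $\gamma(U,V):=\gamma_\omega(\cA[U],\cA[V])$. Using the vector $\Omega$, together with \eqref{eq: speed} and \eqref{eq: cluster}, we get
\begin{equation}\label{eq: deep}
\gamma(U,V)\le C\Big(\frac{\diam U}{\mathrm{dist}(U,\R^n\setminus V)}\Big)^{1/4}.
\end{equation}

\begin{proof}[Proof of Theorem $1'$]
Call $f_1\times\ldots\times f_n$ a \emph{product map} if the $f_i$ are increasing diffeomorphisms of $\R$. On any bounded set, a product map agrees with a composite of coordinate maps. All product maps are therefore implementable.

\smallskip\noindent\emph{Step 1: the limit state.}
Let $V$ be a box with $\diam V\le\lambda_0$. Apply Lemma~\ref{lem: rate} to $V,V/2,V/4,\ldots$ and compose. This gives isomorphisms $\beta_k:\cA[V]\to\cA[2^{-k}V]$ that map $\cA[U]$ onto $\cA[2^{-k}U]$ for all boxes $U\subset V$, and satisfy
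\[
\|\omega\circ\beta_{k+1}-\omega\circ\beta_k\|\le C_0(2^{-k}\diam V)^{1/8},\qquad\beta_0=\mathrm{id}.
\]
The states $\omega\circ\beta_k$ thus converge in norm to a normal state $\psi_V$ on $\cA[V]$. By \eqref{eq: continuity}, the limit
\[
\gamma_0(U,V):=\lim_{k\to\infty}\gamma(2^{-k}U,2^{-k}V)
\]
exists, and there is a constant $C_1$, independent of $U$ and $V$, such that
\begin{equation}\label{eq: limit}
\begin{gathered}
\gamma_0(U,V)=\gamma_{\psi_V}(\cA[U],\cA[V]),\\
|\gamma_0(U,V)-\gamma(U,V)|\le C_1(\diam V)^{1/16}.
\end{gathered}
\end{equation}
Shifting $k$, we see that the limit $\gamma_0(U,V)$ exists for boxes $U\subset V$ of any size.

\smallskip\noindent\emph{Step 2: $\gamma_0$ is invariant under product maps.}
Let $\varphi$ be a product map, and let $U_k\subset V_k\subset B_k$ be boxes, with $B_k$ as in Lemma~\ref{lem: roberts}. If $\alpha$ implements $\varphi$ on $B_1$, then $\gamma(\varphi U_k,\varphi V_k)=\gamma_{\omega\circ\alpha}(\cA[U_k],\cA[V_k])$. By Lemma~\ref{lem: roberts} and \eqref{eq: continuity},
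\begin{equation}\label{eq: asymptotic}
\gamma(\varphi U_k,\varphi V_k)-\gamma(U_k,V_k)\to0 .
\end{equation}
Fix boxes $U\subset V$, and a cube $B\supset V$ centered at the origin. Applying \eqref{eq: asymptotic} to $2^{-k}U\subset2^{-k}V\subset2^{-k}B$ shows that
\begin{equation}\label{eq: linear}
\gamma_0(gU,gV)=\gamma_0(U,V)\quad\text{for every positive diagonal matrix }g.
\end{equation}

Now let $\varphi$ act on a single coordinate, say the first, by an increasing diffeomorphism $f$. For $\lambda>0$, let $\varphi_\lambda$ act on that coordinate by $x_1\mapsto\lambda f(x_1/\lambda)$. As $n\ge2$, there is another coordinate that we can squeeze. Let
\[
g_k:=\diag(\lambda,\lambda/k,\lambda,\ldots,\lambda),\qquad\text{so that}\qquad\varphi_\lambda\circ g_k=g_k\circ\varphi .
\]
Keeping $\lambda$ fixed, apply \eqref{eq: asymptotic} to $\varphi_\lambda$ and the boxes $g_kU\subset g_kV\subset g_kB$:
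\[
\gamma(g_k\varphi U,g_k\varphi V)-\gamma(g_kU,g_kV)\to0 .
\]
By \eqref{eq: limit} and \eqref{eq: linear}, these two terms differ from $\gamma_0(\varphi U,\varphi V)$ and $\gamma_0(U,V)$ by $O(\lambda^{1/16})$, uniformly in $k$. Letting first $k\to\infty$ and then $\lambda\to0$, we get $\gamma_0(\varphi U,\varphi V)=\gamma_0(U,V)$. Every product map is a composite of such maps $\varphi$.

\smallskip\noindent\emph{Step 3: the limit state is pure.}
Assume that $\overline U\subset V$. For every $R>1$, some product map sends $U$ to $(-1,1)^n$ and $V$ to $(-R,R)^n$. By Step 2 and \eqref{eq: deep}, we have $\gamma_0(U,V)\le C(R-1)^{-1/4}$. Hence $\gamma_0(U,V)=0$.

Let $\diam V\le\lambda_0$, and let $\sigma$ be a functional on $\cA[V]$ with $0\le\sigma\le\psi_V$. It is automatically normal. By \eqref{eq: limit}, it agrees with $\sigma(1)\psi_V$ on $\cA[U]$ for every box $U$ with $\overline U\subset V$. These algebras form a directed family, which generates $\cA[V]$ by (i). So $\sigma=\sigma(1)\psi_V$, and $\psi_V$ is a normal pure state.

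Any two boxes are related by a product map, so their algebras are isomorphic. All of them therefore have normal pure states. By Lemma~\ref{lem: no pure} in the Appendix, one of them is $\C$, and hence they all are. Each $\cA(O)$ is contained in the algebra of a box, so $\cH=\C\Omega$ by (v).
\end{proof}

In Dirac's algebra of surface deformations \cite{Dirac64}, the commutator of two normal deformations is tangential. We need an integrated form of that fact:

\begin{lem}\label{lem: holonomy}
Let $\varphi$ be a coordinate map and let $V$ be a cell. Then there is a compactly supported normal deformation from $\iota$ to $\iota\circ\tilde\varphi$, where $\tilde\varphi$ is a compactly supported diffeomorphism that agrees with $\varphi$ on $V$.
\end{lem}

\begin{proof}
Say that $\varphi$ acts on $x_1$ by $f\in G$. For $(u,v)\in G\times G$, consider the slice
\[
X_{u,v}(x)=\Big(\frac{u(x_1)-v(x_1)}2,\ \frac{u(x_1)+v(x_1)}2,\ x_2,\ldots,x_n\Big).
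\]
Let $h_s$ be the flow of a compactly supported vector field $w$ on $\R$, and put $u_s=u\circ h_s$ and $v_s=v\circ h_{-s}$. Then $\partial_su_s=wu_s'$ and $\partial_sv_s=-wv_s'$. The family $X_s=X_{u_s,v_s}$ satisfies
\[
\eta(\partial_sX_s,\partial_1X_s)=\tfrac12\big(v_s'\,\partial_su_s+u_s'\,\partial_sv_s\big)=0,
\]
so it is a normal deformation.

Let $\Gamma\subset G\times G$ be the subgroup generated by the pairs $(h,h^{-1})$, where $h$ ranges over the time-one maps of such flows. We claim that $\Gamma=G\times G$. By Thurston's theorem \cite{Thurston,Banyaga}, the group $G$ is simple. It is therefore generated by the time-one maps. The diagonal $\Delta\subset G\times G$ normalizes $\Gamma$, so $\Gamma\Delta$ is a subgroup. It contains all the elements $(h^2,1)$, and every time-one map is the square of another. Hence $\Gamma\Delta=G\times G$, and $\Gamma$ is normal. So $\Gamma$ contains the commutators $([h,k],1)$ for $k\in G$. By simplicity it contains $G\times1$, and likewise $1\times G$. This proves the claim.

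Write $(f,f)$ as a product of generators of $\Gamma$. Concatenating the corresponding deformations and reparametrizing, we get a smooth normal deformation $X_s$ from $\iota$ to $X_{f,f}=\iota\circ\varphi$. Its slices are the graphs of functions $\theta_s(x_1)$, supported in a fixed compact interval, with $\sup_{s,x_1}|\theta_s'|<1$ and $\theta_0=\theta_1=0$.

Let $\chi(x_2,\ldots,x_n)$ be a smooth compactly supported function with values in $[0,1]$, equal to $1$ near the projection of $\overline V$. If its gradient is small enough, the graphs of $\tilde\theta_s=\chi\theta_s$ are spacelike. Let $y_s$ be the flow of the compactly supported, time-dependent vector field
\[
\frac{\partial_s\tilde\theta_s\;\nabla\tilde\theta_s}{1-|\nabla\tilde\theta_s|^2}.
\]
This differential equation says exactly that $\tilde X_s=(\tilde\theta_s\circ y_s,\,y_s)$ is a normal deformation. By uniqueness of solutions, $\tilde X_s=X_s$ on $V$. We take $\tilde\varphi=y_1$.
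\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem $1'$, there are a coordinate map and a cell $V$ for which no implementing isomorphism exists. That property depends only on the restriction of the map to $V$. Now apply Lemma~\ref{lem: holonomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: rigidity}]
We show that the two metrics are proportional at a given point. We may reparametrize $X$ and $Y$ by a common affine map, and move each of them by a Poincar\'e transformation. We may thus assume that the point is $0$, that $X(0)=Y(0)=0$, and that $dX_0=\iota$ and $dY_0=\iota\circ g$ for some $g\in GL_n(\R)$. We must show that $g$ is a multiple of an orthogonal matrix.

We first compare curved and flat slices. Let $S$ be a graph over an open set $B$, contained in $\{|t|\le\varepsilon\}$. If $B$ contains the closed ball of radius $|t|+\varepsilon$ around $x$, then every inextendible causal curve through $(t,x)$ meets $S$. Conversely, if all causal lines through $(t,x)$ meet $S$, then the closed ball of radius $|t|$ around $x$ lies within $\varepsilon$ of $B$. As $\lambda\to0$, the maps $\lambda^{-1}Y(\lambda\,\cdot\,)$ converge to $\iota\circ g$ in $C^1$ on compact sets. For convex cells $U$ and $U'$, and for all sufficiently small $\lambda$, it follows that
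\begin{equation}\label{eq: sandwich}
\begin{aligned}
\cA[\lambda U]&\subset\cA_Y(\lambda U')&&\text{if }\ \overline U\subset gU',\\
\cA_Y(\lambda U')&\subset\cA[\lambda U]&&\text{if }\ g\overline{U'}\subset U.
\end{aligned}
\end{equation}
The same holds for $X$, with $g$ replaced by the identity.

Given $\delta>0$ and a sequence $\lambda_k\downarrow0$, let $\mathcal S$ be the set of pairs $(K,L)$ of disjoint compact convex sets such that
\[
\liminf_kc(\lambda_kU,\lambda_kV)\ge\delta\quad\text{for all disjoint convex cells }U\supset K,\ V\supset L.
\]
By hypothesis, we can choose $\delta$ and $\lambda_k$ so that $\mathcal S$ is non-empty. It is invariant under $SO(n)$, and we claim that $g\mathcal S=\mathcal S$.

Let $\alpha$ implement the evolution on a cell containing $0$. Let $(K,L)\in\mathcal S$, and let $U\supset gK$ and $V\supset gL$ be disjoint convex cells. Choose convex cells $U_0\supset K$ and $V_0\supset L$ with $g\overline{U_0}\subset U$ and $g\overline{V_0}\subset V$. Passing through intermediate cells and using \eqref{eq: sandwich} for $X$ and for $Y$, we find that, for small $\lambda$,
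\[
\alpha(\cA[\lambda U_0])\subset\cA[\lambda U],\qquad\alpha(\cA[\lambda V_0])\subset\cA[\lambda V].
\]
Let $B\supset U_0\cup V_0$ be a cube centered at the origin. Then
\[
c(\lambda U,\lambda V)\ge c(\lambda U_0,\lambda V_0)-3\,\|(\omega\circ\alpha-\omega)|_{\cA[\lambda B]}\|,
\]
and the last term tends to zero by Lemma~\ref{lem: roberts}. So $g\mathcal S\subset\mathcal S$. The same argument with $\alpha^{-1}$ gives $g^{-1}\mathcal S\subset\mathcal S$, proving the claim.

The set $\mathcal S$ is thus invariant under the subgroup $\Lambda\subset SL_n(\R)$ generated by $SO(n)$ and $gSO(n)g^{-1}$. If $\Lambda$ is bounded, it preserves an inner product. That inner product is proportional both to the standard one and to its image under $g$, and we are done.

If $\Lambda$ is unbounded then, by the singular value decomposition, it contains matrices $d=\diag(d_1,\ldots,d_n)$ with $d_1\ge\ldots\ge d_n>0$ and $d_n/d_1$ arbitrarily small. Pick $(K,L)\in\mathcal S$. After a rotation, there are convex cells $U\supset K$ and $V\supset L$ whose projections to the first axis are at some distance $b>0$. For every $\lambda$, the cell $\lambda dU$ has diameter at most $\lambda d_1\diam U$, has width at most $\lambda d_n\diam U$ in the last direction, and is at distance at least $\lambda d_1b$ from $\lambda dV$. If $d_n/d_1$ is small enough, Lemmas~\ref{lem: gap} and~\ref{lem: thin} give
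\[
c(\lambda dU,\lambda dV)\le\delta/2\quad\text{for all }\lambda>0.
\]
This contradicts $(dK,dL)\in\mathcal S$.
\end{proof}

\section{An application}

Two of Dirac's three forms of relativistic dynamics \cite{Dirac49} use spacelike surfaces. The instant form uses hyperplanes, and the point form uses hyperboloids. Theorem~\ref{thm: rigidity} shows that no other surfaces can be evolved unitarily along their normals. It also rules out the local momentum operators, formally $\int T_{0i}(0,x)v^i(x)\,d^nx$, whose non-existence for the free scalar field was observed in \cite{Helfer}.

\begin{thm}\label{thm: forms}
Let $\cA$ be Poincar\'e covariant and correlated at short distances.
\begin{enumerate}
\item[(a)] Let $X_s$ be a normal deformation with nowhere vanishing velocity. If the evolution from $X_0$ to $X_s$ is implementable for all $s$, then each $X_s(\R^n)$ is a hyperplane, or a sheet of a hyperboloid $\eta(z-z_0,z-z_0)=-r^2$.
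\item[(b)] Let $v\ne0$ be a smooth compactly supported vector field on $\R^n$, with flow $\varphi_s$. Then no self-adjoint operator $P_v$ satisfies $e^{isP_v}\cA[U]e^{-isP_v}=\cA[\varphi_s(U)]$ for all $s$ and all cells $U$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Theorem~\ref{thm: rigidity}, the derivative $\partial_s(X_s^*\eta)$ is pointwise proportional to $X_s^*\eta$. Write $\partial_sX_s=N\nu$, where $\nu$ is the unit normal. Up to sign, that derivative is $2N$ times the second fundamental form. As $N$ never vanishes, each slice is totally umbilic. A connected, totally umbilic spacelike hypersurface of dimension at least two is an open part of a hyperplane or of a hyperboloid \cite[Chapt.\,4]{ONeill}. Being a graph over all of $\R^n$, the slice is an entire hyperplane or sheet.

(b) By Theorem~\ref{thm: rigidity}, each $\varphi_s$ would be a conformal diffeomorphism of $\R^n$, hence a similarity. A compactly supported similarity is the identity.
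\end{proof}

\begin{remark*}
Both cases in (a) occur. The normal deformation $X_s(x)=(s,x)$ is implemented by $e^{isH}$ in every net. The normal deformation $X_s(x)=e^s\big(\sqrt{1+|x|^2},\,x\big)$ is implemented in every dilation covariant net. Normality cannot be omitted, since any slice can be moved unitarily by Poincar\'e transformations.
\end{remark*}

\section{Appendix}

Under assumptions on the scaling limit, the algebras of double cones are of type $\mathit{III}_1$ \cite{FredenhagenModular,BV}. Theorem~\ref{thm: main} makes no such assumption, so we prove directly the weaker fact that it needs. The positivity argument is similar to the one that shows that Schwinger terms cannot vanish \cite{Schwinger59}.

\begin{lem}\label{lem: no pure}
Let $\cA$ be a net, and let $M^{(r)}=\cA[(-r,r)^n]$. For almost every $r\in[1,2]$, either $M^{(r)}=\C$, or $M^{(r)}$ has no normal pure state.
\end{lem}

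\begin{proof}
Regard $\cH$ as a real Hilbert space. Let $K_r$ and $K_r'$ be the closed real subspaces obtained by applying to $\Omega$ the self-adjoint elements of $M^{(r)}$ and of its commutant, respectively. Complex inner products between $K_r$ and $K_r'$ are real. By \eqref{eq: speed}, we have $e^{itH}K_r\subset K_s$ for $s\ge r+|t|$.

Let $\Pi_r$ be the real orthogonal projection onto $K_r\cap K_r'$. The projections onto $K_r$ and onto $K_r'$ are monotone in $r$. They are thus weakly measurable, and hence strongly measurable because $\cH$ is separable. So is $\Pi_r$, which is the strong limit of the powers of their product.

Let $\zeta$ be orthogonal to $\C\Omega$. Set $\zeta_r=\Pi_r\zeta$ for $r\in[1,2]$, and $\zeta_r=0$ otherwise, and let $\xi=\int\zeta_r\,dr$. Let $t>0$. If $s\ge r+t$, then $e^{itH}\zeta_r\in K_s$ and $\zeta_s\in K_s'$. If $r\ge s+t$, then $e^{-itH}\zeta_s\in K_r$ and $\zeta_r\in K_r'$. In both cases, $\langle\zeta_s,e^{itH}\zeta_r\rangle$ is real. Since $\langle\zeta_s,\zeta_s\rangle$ is real as well,
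\begin{align*}
|\im\langle\xi,e^{itH}\xi\rangle|
&\le\|\zeta\|\iint_{|r-s|<t}\|e^{itH}\zeta_r-\zeta_s\|\,dr\,ds\\
&\le2t\|\zeta\|\Big(\int\|e^{itH}\zeta_r-\zeta_r\|\,dr+\sup_{|u|<t}\int\|\zeta_r-\zeta_{r+u}\|\,dr\Big).
\end{align*}
As $t\to0$, the first term in the parentheses tends to zero by dominated convergence, and the second by continuity of translations in $L^1(\R,\cH)$. The spectral measure $\mu$ of $H$ in $\xi$ therefore satisfies $\int\sin(tE)\,d\mu=o(t)$. Integrating in $t$, we get
\[
\int_{E>0}\frac{1-\cos(tE)}{t^2E}\,d\mu\to0 .
\]
By Fatou's lemma, $\int E\,d\mu=0$. So $\xi\in\C\Omega$, and $\int\|\zeta_r\|^2dr=\re\langle\zeta,\xi\rangle=0$. Letting $\zeta$ range over a countable dense subset of $(\C\Omega)^\perp$, we conclude that
\[
K_r\cap K_r'\subset\C\Omega\quad\text{for almost every }r\in[1,2].
\]

Fix such an $r$, and assume that $M=M^{(r)}$ is different from $\C$ and has a normal pure state. Then $M$ has a direct summand which is a type $I$ factor. We find a non-scalar projection $p\in M$ and a projection $p'\in M'$ with $p\Omega=p'\Omega$. If the summand is proper, let $p=p'$ be its unit. Otherwise, $\cH=\cH_1\otimes\cH_2$ and $M=B(\cH_1)\otimes1$, with $\dim\cH_1\ge2$. In that case, let $p$ and $p'$ project onto the two factors of one term in the Schmidt decomposition of $\Omega$. Now $p\Omega\in K_r\cap K_r'\subset\C\Omega$. As $\Omega$ is separating, $p$ is a scalar, a contradiction.
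\end{proof}

\end{document}
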